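# The optimal trade-off in the shortest path restoration lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bodwin and Wang proved that every shortest path avoiding $f$ failed edges splits into $8k+1$ subpaths that are each shortest after at most $f/k$ failures. Their lower bound was about $2k$ subpaths. We show that $4k-2$ subpaths suffice, and that this number is exactly optimal for $k\ge2$ and $f>8k^2$.

More generally, for all $f$ and $q$ we determine the number of faults per subpath needed with $q$ subpaths, up to an additive error of at most 4. For every even $q$ we obtain the exact value for infinitely many $f$. The answer is $2f/(\lfloor q/2\rfloor+1)-O(1)$, except for $q=3$, where it is $f-\sqrt f+O(1)$. The bounds extend to weighted graphs. The general decomposition is computed by one single-source shortest path computation.

## 1. Introduction

Graphs are finite and undirected, and unweighted unless stated otherwise. A path is an *$r$-fault replacement path* in $G$ if it is a shortest path in $G-D$ for some $D\subseteq E(G)$ with $|D|\le r$. Subpaths inherit this property.

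Let $R(f,q)$ be the least integer $r\ge0$ such that, in every graph, every $f$-fault replacement path is a concatenation of at most $q$ paths that are each $r$-fault replacement paths.

For graphs with positive edge weights, the standard formulation [1, 3] allows connecting edges between the subpaths. The path is written as $\pi_1e_1\pi_2\cdots e_{j-1}\pi_j$ with $j\le q$. Each $e_i$ is an edge, and each $\pi_i$ is an $r$-fault replacement path, possibly a single vertex. Let $R_w(f,q)$ be the corresponding least $r$.

### Previous results

The restoration lemma of Afek, Bremler-Barr, Kaplan, Cohen and Merritt [1] gives
$$R(f,q)\le f-q+1\qquad(q\le f+1).$$
Bodwin and Wang [3] obtained a multiplicative trade-off:
$$R(f,8k+1)\le f/k,\qquad R(f,2k)\ge\lfloor f/k\rfloor-1 .$$
Both upper bounds also hold for $R_w$. So $R(f,q)$ was known to lie between roughly $2f/q$ and $8f/q$. Bodwin and Wang also gave a polynomial-time algorithm based on repeated bipartite matching, and raised the problem of improving its running time.

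To our knowledge these are the best previous bounds. The related papers [2, 4] study a different issue, namely tiebreaking among shortest paths.

### New results

**Theorem 1.** Let $f\ge1$ and $q\ge2$, and put
$$m=\lfloor q/2\rfloor+1,\qquad U=\max\left\{0,\left\lceil\frac{2f-q}{m}\right\rceil\right\}.$$
The following statements hold for $R$, and also with $R_w$ in place of $R$.

**(a)** $R(f,q)\le U$.

**(b)** If $q$ is even, then $R(f,q)\ge2\lfloor (f+1)/m\rfloor-2$. Hence $U-2\le R(f,q)\le U$, and
$$R(f,q)=\frac{4(f+1)}{q+2}-2\qquad\text{whenever } m\text{ divides } f+1 .$$

**(c)** If $q\ge5$ is odd, then $R(f,q)\ge2\lfloor (f-3)/m\rfloor-2$. Hence $U-4\le R(f,q)\le U$.

**(d)** For every integer $n\ge1$,
$$R(f,3)\le f-n\ \text{ if } f>n^2,\qquad R(f,3)\ge f-n\ \text{ if } f<n^2+n .$$
Hence $f-\lceil\sqrt f\rceil\le R(f,3)\le f-\lceil\sqrt f\rceil+1$, and $R(f,3)=f-n$ whenever $n^2<f<n^2+n$.

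In the parametrization of [3], this gives the exact number of subpaths.

**Corollary 2.** Let $1\le k\le f$ be integers. Every $f$-fault replacement path splits into at most $4k-2$ subpaths that are each $(\lfloor f/k\rfloor-1)$-fault replacement paths. If $k\ge2$ and $f>8k^2$, then $4k-3$ subpaths do not always suffice, even when each is allowed $f/k$ faults.

The decomposition in (a) is fast to compute and does not depend on the target vertex.

**Theorem 3.** Given $G=(V,E)$, a set $F$ of $f$ edges, a source $s$, and $2\le q\le2f$, one can compute $q-1$ distance thresholds and sets $F_1,\dots,F_q\subseteq F$ of size at most $U$, in time $O(|V|+|E|)$, with the following property. If any shortest path of $G-F$ starting at $s$ is cut at these distances from $s$, then its $i$-th piece, when present, is a shortest path in $G-F_i$.

The weighted version, with connecting edges, takes time $O(|E|+|V|\log|V|)$.

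### Method

We project the graph onto a line using distance from the source, so that failed edges become chords of the line. A subpath is certified to be shortest by folding the line so that the two ends of each restored chord coincide. This is an instance of the standard potential certificate for shortest paths, and it replaces the Hall's theorem argument of [3].

For the lower bounds we follow [3] in finding many disjoint hard subpaths in a path with chords. The chord systems are new. They remain hard when the fault set of a subpath may contain edges outside $F$.

## 2. Reduction to chords on a line

Write $z^+=\max\{z,0\}$. A *chord* is an unordered pair of points of an interval $[0,L]$; the two points may coincide. Collections of chords are counted with multiplicity.

A closed interval $I\subseteq[0,L]$ **keeps** a collection $K$ of chords if there is a 1-Lipschitz function $\varphi:\mathbb R\to\mathbb R$ such that
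$$\varphi(z)=z\ \text{ for all } z\in I,\qquad \varphi(u)=\varphi(v)\ \text{ for all }\{u,v\}\in K .$$

Fix a graph $G$ with positive weights $w$, a fault set $F$, and a source $s$. Let $H=G-F$, and let $L$ be the largest finite distance from $s$ in $H$. Define the *level* of a vertex by
$$p(v)=\min\{d_H(s,v),L\}.$$
Identify each edge $uv\in F$ with the chord $\{p(u),p(v)\}$.

**Lemma 4.** Suppose that $0=c_0\le c_1\le\dots\le c_q=L$, that $F_1,\dots,F_q\subseteq F$, and that $[c_{i-1},c_i]$ keeps $F\setminus F_i$ for each $i$. Let $\pi$ be a shortest path of $H$ starting at $s$.

1. A subpath of $\pi$ whose levels lie in $[c_{i-1},c_i]$ is shortest in $G-F_i$.
2. If $G$ is unweighted, put $b_i=\lfloor c_i+\frac12\rfloor$. Then a subpath of $\pi$ whose levels lie in $[b_{i-1},b_i]$ is shortest in $G-F_i$.

*Proof.* Let $\varphi$ witness that $[c_{i-1},c_i]$ keeps $F\setminus F_i$, and put $\psi=\varphi\circ p$. For an edge $uv$ of $H$,
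$$|\psi(u)-\psi(v)|\le|p(u)-p(v)|\le w(uv).$$
For an edge $uv\in F\setminus F_i$ we have $\psi(u)=\psi(v)$. So every $x$–$y$ path $P$ in $G-F_i$ satisfies
$$w(P)\ge\psi(y)-\psi(x)+w(E(P)\cap F).\tag{1}$$

Let the given subpath run from $x$ to $y$. Its length is $p(y)-p(x)$. In case 1 we have $\psi(x)=p(x)$ and $\psi(y)=p(y)$, so (1) proves the claim.

In case 2 we have $p(x)>c_{i-1}-\frac12$ and $p(y)\le c_i+\frac12$. Since $\varphi$ is 1-Lipschitz and fixes $c_{i-1}$ and $c_i$,
$$z-2(z-c_i)^+\le\varphi(z)\le z+2(c_{i-1}-z)^+\qquad\text{for all }z.$$
Therefore $\psi(y)\ge p(y)-1$ and $\psi(x)<p(x)+1$.

If $P$ uses an edge of $F$, then (1) gives $|P|>p(y)-p(x)-1$, and integrality gives $|P|\ge p(y)-p(x)$. If $P$ uses no edge of $F$, the same bound holds because $\pi$ is shortest in $H$. ∎

In an unweighted graph, cutting $\pi$ at the levels $b_i$ gives at most $q$ subpaths, each shortest in the corresponding graph $G-F_i$.

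In a weighted graph, assign each vertex of $\pi$ to the first interval $[c_{i-1},c_i]$ containing its level. The nonempty classes are at most $q$ such subpaths, joined by single edges.

So to prove both $R(f,q)\le r$ and $R_w(f,q)\le r$, it suffices to prove the following:

> $(*)$ For any $f$ chords on $[0,L]$, the interval $[0,L]$ can be cut into at most $q$ intervals that each keep at least $f-r$ chords.

If $|F|<f$, we first add dummy chords.

## 3. The general upper bound

*Proof of Theorem 1(a).* Let $r=U$, so that $q+mr\ge2f$. List the $2f$ chord endpoints in nondecreasing order, with multiplicity. Append dummy entries equal to $L$ until the list has exactly $q+mr$ entries.

Split the list consecutively as
$$B_0,\ a_1,\ B_1,\ a_2,\ \dots,\ a_q,\ B_q .$$
Each $a_i$ is a single entry. The block $B_j$ has $r$ entries when $j$ is even and is empty when $j$ is odd. This uses the whole list, because $\{0,\dots,q\}$ contains exactly $m$ even numbers.

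Put $c_0=0$, $c_q=L$, and $c_i=(a_i+a_{i+1})/2$ for $0<i<q$. Let $F_i$ consist of the chords that own an entry of $B_{i-1}\cup B_i$. One of these two blocks is empty, so $|F_i|\le r$.

Define
$$\varphi_i(z)=\begin{cases}\min\{a_i,\ 2c_{i-1}-z\}, & z\le c_{i-1},\\ z, & c_{i-1}\le z\le c_i,\\ \max\{a_i,\ 2c_i-z\}, & z\ge c_i .\end{cases}$$
Since $c_{i-1}\le a_i\le c_i$, this function is continuous. Its slopes lie in $\{-1,0,1\}$, so it is 1-Lipschitz. It takes the value $a_i$ at each of the following points:

- the point $a_i$;
- every $z\le a_{i-1}$, when $i>1$;
- every $z\ge a_{i+1}$, when $i<q$.

These cases cover all entries outside $B_{i-1}\cup B_i$. So $\varphi_i$ maps both ends of every chord outside $F_i$ to $a_i$, and $[c_{i-1},c_i]$ keeps all those chords. This proves $(*)$. ∎

*Proof of Theorem 3.* Run breadth-first search from $s$ in $G-F$. In the weighted case, use Dijkstra's algorithm with Fibonacci heaps. This lists the reachable vertices by nondecreasing level; put the unreachable vertices last.

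Scanning the failed edges at each vertex in this order gives the sorted list of endpoints. Since $q\le2f$, the padded list has $O(f)$ entries. The thresholds and the sets $F_i$ are read off from it in $O(f)$ time. They do not depend on $\pi$, and Lemma 4 applies to every shortest path from $s$. ∎

## 4. The upper bound for three subpaths

The next lemma uses Seidenberg's labelling proof [6] of the Erdős–Szekeres theorem [5]. We also use an elementary fact: a 1-Lipschitz function on a finite subset of $\mathbb R$ extends to a 1-Lipschitz function on $\mathbb R$, by linear interpolation and constant extension.

**Lemma 5.** Consider $f$ chords on $[0,L]$, and let $0\le a<b\le L$. If none of $[0,a]$, $[a,b]$, $[b,L]$ keeps more than $\kappa$ chords, where $\kappa\ge0$ is an integer, then $f\le(\kappa+1)^2$.

*Proof.* The function $\min\{z,a\}$ shows that $[0,a]$ keeps all chords with both ends at least $a$. So there are at most $\kappa$ of these. Symmetrically, at most $\kappa$ chords have both ends at most $b$.

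Every other chord has the form $\{a-x,\ b+y\}$ with $x,y>0$, and we denote it by $(x,y)$. It remains to show that there are at most $\kappa^2+1$ such chords.

Put $d=b-a$, and divide these chords into three classes:
$$M=\{|x-y|\le d\},\qquad N_1=\{y>x+d\},\qquad N_2=\{x>y+d\}.$$
Define two partial orders:
$$(x,y)\preceq_1(x',y')\iff y'-y\ge|x'-x|,$$
$$(x,y)\preceq_2(x',y')\iff x'-x\ge|y'-y|.$$
In both orders, identical copies of a chord are ranked in a fixed arbitrary way. Any two chords are comparable in at least one of the orders.

**Step 1: chains are short.** Take a $\preceq_1$-chain in $M\cup N_1$. Let $\varphi$ be the identity on $(-\infty,a]$, and set $\varphi(b+y)=a-x$ for each member $(x,y)$ of the chain.

Any two members satisfy $|x-x'|\le|y-y'|$, and each member satisfies $x\le y+d$. So these values, together with $\varphi(a)=a$, are well defined and 1-Lipschitz. Extending $\varphi$ to the right of $a$ shows that $[0,a]$ keeps the chain. Hence the chain has at most $\kappa$ members.

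Symmetrically, every $\preceq_2$-chain in $M\cup N_2$ has at most $\kappa$ members.

**Step 2: labelling.** For $e\in M$ and $j\in\{1,2\}$, let $h_j(e)$ be the maximum size of a $\preceq_j$-chain in $M$ with largest member $e$. Then $1\le h_j(e)\le\kappa$. Any two chords are comparable in one of the orders, so the labels $(h_1(e),h_2(e))$ are pairwise distinct. Put $Z_j=\{e\in M:h_j(e)=\kappa\}$. Then
$$|M\setminus(Z_1\cup Z_2)|\le(\kappa-1)^2.\tag{2}$$

**Step 3: $|Z_1\cup N_1|\le\kappa$.** No two members of $Z_1$ are $\preceq_1$-comparable, so $Z_1$ is a $\preceq_2$-chain. If $N_1$ is empty, Step 1 gives the claim. Assume now that $N_1$ is nonempty.

Take $(x,y)\in Z_1$ and $(x',y')\in N_1$. By Step 1 we cannot have $(x,y)\preceq_1(x',y')$, so $y'-y<|x'-x|$. On the other hand, $y'-x'>d\ge y-x$ gives $y'-y>x'-x$. It follows that $y'-y<x-x'$. Since $y'>d$ and $x'>0$,
$$d-y<x-x'<x.\tag{3}$$

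Let $\varphi$ be the identity on $[a,b]$, and set
$$\varphi(b+z)=a+(d-z)^+\quad\text{for all } z\ge0,$$
$$\varphi(a-x)=a+(d-y)^+\quad\text{for all }(x,y)\in Z_1\cup N_1 .$$
This is 1-Lipschitz on $[a,\infty)$. We check the Lipschitz condition among $a$ and the prescribed points to its left.

- The point $a$ and all points coming from $N_1$ have the same value $a$.
- Two points coming from $Z_1$ satisfy the condition, because $|y-y'|\le|x-x'|$ on a $\preceq_2$-chain.
- A point coming from $Z_1$ satisfies the condition with $a$, and with every point coming from $N_1$, by (3).

So $\varphi$ extends to a 1-Lipschitz function on $\mathbb R$, and $[a,b]$ keeps $Z_1\cup N_1$. This proves the claim.

Symmetrically, $|Z_2\cup N_2|\le\kappa$. Together with (2), this gives
$$|M\cup N_1\cup N_2|\le(\kappa-1)^2+2\kappa=\kappa^2+1.\qquad∎$$

*Proof of the upper bound in Theorem 1(d).* Let $f>n^2$. Call an interval *good* if it keeps some $n$ chords. Single points are good, by a constant $\varphi$, and subintervals of good intervals are good.

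A limit of good intervals is also good. Indeed, pass to a subsequence on which the kept collection is the same. The witnesses are 1-Lipschitz and each fixes a point of $[0,L]$. By the Arzelà–Ascoli theorem, a further subsequence converges locally uniformly to a witness for the limit interval.

Let $a^*$ be maximal with $[0,a^*]$ good, and let $b^*$ be minimal with $[b^*,L]$ good. If $a^*\ge b^*$, then $[0,a^*]$ and $[a^*,L]$ are both good.

Otherwise, take any $a^*<a<b<b^*$. Neither $[0,a]$ nor $[b,L]$ is good, so Lemma 5 with $\kappa=n-1$ shows that $[a,b]$ is good. Taking a limit, $[a^*,b^*]$ is good.

In both cases $(*)$ holds with $q=3$ and $r=f-n$. ∎

## 5. Lower bounds

### 5.1 From chord diagrams to graphs

A *diagram* is a collection of chords on $[0,L]$, where $L$ is an integer and each chord joins two distinct integers. A *route* alternates between walking along the line, at a cost equal to the distance walked, and jumping between the ends of a chord, at cost zero.

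An interval $[a,b]$ with integer ends *has a shortcut* if some two points $x<y$ in it are joined by a route of cost less than $y-x$. In that case $a$ and $b$ are joined by a route of cost less than $b-a$. The interval is **$t$-robust** if it has a shortcut after the removal of any set of fewer than $t$ chords.

**Lemma 6.** Let $t\ge1$. Suppose a diagram with at most $f$ chords has $q$ intervals that are $t$-robust and have pairwise disjoint interiors. Then $R(f,q)\ge t$ and $R_w(f,q)\ge t$.

*Proof.* Removing all chords destroys all shortcuts, so $t\le f$. Put $\lambda=3f+3$.

Take layers $V_0,\dots,V_{\lambda L}$ of $2f+1$ vertices each, and join consecutive layers by complete bipartite graphs. For each chord $\{u,v\}$, add an edge between $V_{\lambda u}$ and $V_{\lambda v}$, using distinct edges for distinct chords. Let $F$ be the set of added edges, and let $G$ be the resulting simple unweighted graph.

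Let $\pi$ be a path through one vertex of each layer, in order. It is shortest in $G-F$.

Let $D$ be any set of fewer than $t$ edges of $G$. Every layer contains a vertex incident with no edge of $D$. Passing through such vertices, we can join any vertex of $V_i$ to any vertex of $V_j$ in $G-D$ by a walk of length at most $|i-j|+2$.

Let $[a,b]$ be one of the robust intervals. Remove the chords whose edges lie in $D$, and take a cheapest remaining route from $a$ to $b$. We may assume that it uses each chord at most once. Its cost is an integer, and so is at most $b-a-1$. It has at most $f$ jumps and at most $f+1$ walking segments, counting segments of length zero.

Following this route in $G-D$ joins the vertices of $\pi$ in $V_{\lambda a}$ and $V_{\lambda b}$ by a walk of length at most
$$\lambda(b-a-1)+2(f+1)+f<\lambda(b-a).$$
Since $D$ was arbitrary, the subpath of $\pi$ between these layers is not a $(t-1)$-fault replacement path.

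We obtain $q$ such subpaths, and they are pairwise edge-disjoint. Given at most $q-1$ splitting vertices, one of these subpaths has none in its interior. Given at most $q-1$ connecting edges, one of these subpaths contains none of them. In either case, some piece of the decomposition contains a whole such subpath, and so is not a $(t-1)$-fault replacement path. ∎

All three constructions below use the same layout. A *cluster* is a finite arithmetic progression of integers, and its *spacing* is the common difference. Its points are numbered $1,2,\dots$ from the left. Its *span* is the smallest interval containing it.

We place clusters $C_1,\dots,C_m$ from left to right. Let $\Delta$ be the largest length of a span, and separate consecutive clusters by *gaps* of length $3\Delta+1$. The spans and gaps have disjoint interiors. We will use this observation:

> **(G)** A gap has a shortcut whenever its two adjacent clusters are joined by a route of cost at most $\Delta$.

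Indeed, extending such a route to the two ends of the gap costs at most $2\Delta$ more.

### 5.2 An even number of subpaths

Here $q=2m-2$ with $m\ge2$. Put $g=\lfloor(f+1)/m\rfloor$. We prove that $R(f,q)\ge2g-2$, and may assume $g\ge2$.

The clusters are as follows:

- $C_1$ is a single point.
- Each $C_j$ with $1<j<m$ has $g$ points and spacing $2g$.
- $C_m$ has $2g-1$ points and spacing $1$.

For $1\le i\le g$, *strand $i$* is a path of $m-1$ chords. It starts at $C_1$ and visits point $i$ of each of $C_2,\dots,C_m$ in order. For $1\le i\le g-1$, *return chord $i$* joins point $g+i$ of $C_m$ to $C_1$. In total there are $gm-1\le f$ chords.

Remove any set of at most $2g-3$ chords. We find shortcuts in $2m-2$ intervals.

*The span of $C_m$.* The strands and return chords form $2g-1$ chord-disjoint paths from distinct points of $C_m$ to $C_1$. At least two survive. They join two distinct points of $C_m$ at cost zero.

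*The span of $C_j$, for $1<j<m$.* Cutting the strands at $C_j$ gives $2g$ chord-disjoint paths, of which $g$ lead to $C_1$ and $g$ lead to $C_m$. At least three survive, so two survivors lead to the same end cluster. They start at distinct points of $C_j$ and join these points at cost at most $2g-2$. This is less than the spacing of $C_j$.

*The gap between $C_j$ and $C_{j+1}$.* The strands contain $g$ chords that join these clusters directly. For each $i\le g-1$ there is one further route:

1. Follow strand $i$ backwards from $C_j$ to $C_1$.
2. Take return chord $i$ to $C_m$.
3. Walk to point $i$ of $C_m$.
4. Follow strand $i$ backwards to $C_{j+1}$.

These $2g-1$ routes are chord-disjoint, and each costs at most $\Delta$. At least one survives, so (G) applies.

Thus $m-1$ spans and $m-1$ gaps are $(2g-2)$-robust, and Lemma 6 gives the bound.

### 5.3 An odd number of subpaths, at least five

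Here $q=2m-1$ with $m\ge3$. Put $g=\lfloor(f-3)/m\rfloor$. We prove that $R(f,q)\ge2g-2$, and may again assume $g\ge2$.

The cluster $C_1$ has $2g+2$ points and spacing $1$. Every other cluster has spacing $2g+2$ and consists of the points used below.

There are $g+1$ strands, each a path of chords. Strand $i$ visits the following points in order:

1. point $2i-1$ of $C_1$;
2. point $\lceil i/2\rceil$ of $C_2$;
3. point $\lfloor i/2\rfloor+1$ of $C_3$;
4. point $i$ of each of $C_4,\dots,C_m$, but only if $i\le g$;
5. point $2i$ of $C_1$.

In total there are $gm+3\le f$ chords. Strands $i$ and $i+1$ share a point of $C_2$ when $i$ is odd, and a point of $C_3$ when $i$ is even. So the chords form a connected graph on the cluster points.

Remove any set of at most $2g-3$ chords. Call a strand *live* if it loses at most one chord. At most $g-2$ strands are not live. So at least three strands are live, and at least two of the first $g$ are live. Both ends of a strand lie in $C_1$, so a live strand still joins each of its points to $C_1$ at cost zero.

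*The span of $C_1$.* The remaining chord graph has at most $2g-2$ components. Two of the $2g+2$ points of $C_1$ therefore lie in the same component, and are joined at cost zero.

*The span of $C_j$, for $j\ge2$.* Each point of $C_2$ or $C_3$ lies on at most two strands. In each later cluster, the first $g$ strands use distinct points. So in every case the live strands visit at least two distinct points of $C_j$. These points are joined through $C_1$ at cost at most $2g+1$, which is less than the spacing of $C_j$.

*The gaps.* A live strand among the first $g$ joins every cluster to $C_1$ at cost zero. Hence any two clusters are joined at cost at most $\Delta$, and (G) applies.

Thus $m$ spans and $m-1$ gaps are $(2g-2)$-robust, and Lemma 6 gives the bound.

### 5.4 Three subpaths

Let $f<n^2+n$. We prove that $R(f,3)\ge f-n$, and may assume $f>n$.

Let $C_1$ have $n$ points and spacing $n^2$. Let $C_2$ have $n^2$ points and spacing $1$. Join consecutive points of $C_1$ by $n-1$ *inner chords*. Add $n^2$ *cross chords* between the clusters, with $n$ at each point of $C_1$ and one at each point of $C_2$. The diagram consists of any $f$ of these $n^2+n-1$ chords.

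After the removal of fewer than $f-n$ chords, at least $n+1$ remain. Suppose that $c$ of the remaining chords are inner. Then at least $n+1-c\ge2$ are cross chords.

*The gap.* A cross chord remains, so (G) applies.

*The span of $C_1$.* If $c\ge1$, an inner chord is a shortcut. If $c=0$, at least $n+1$ cross chords remain, and two of them meet distinct points of $C_1$. They join these points at cost at most $n^2-1$, which is less than the spacing of $C_1$.

*The span of $C_2$.* The remaining inner chords divide $C_1$ into $n-c$ components. So two remaining cross chords meet the same component. This joins two distinct points of $C_2$ at cost zero.

All three intervals are $(f-n)$-robust, and Lemma 6 gives the bound.

## 6. Completing the proofs

Sections 3–5 prove the upper and lower bounds of Theorem 1 for both $R$ and $R_w$. It remains to check the stated numerical consequences. The bounds $R\ge U-2$ and $R\ge U-4$ are trivial when $U=0$.

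**Theorem 1(b).** Let $q=2m-2$ and $g=\lfloor(f+1)/m\rfloor$. Then
$$\left\lceil\frac{2f-q}{m}\right\rceil=\left\lceil\frac{2(f+1)}{m}\right\rceil-2\le2g .$$
This exceeds the lower bound $2g-2$ by at most 2. If $m$ divides $f+1$, both bounds equal $2g-2=4(f+1)/(q+2)-2$.

**Theorem 1(c).** Let $q=2m-1$ with $m\ge3$, and let $g=\lfloor(f-3)/m\rfloor$. Then $f\le gm+m+2$, so
$$\left\lceil\frac{2f-q}{m}\right\rceil\le2g+\lceil5/m\rceil\le2g+2 .$$
This exceeds the lower bound $2g-2$ by at most 4.

**Theorem 1(d).** Apply the lower bound with $n=\lceil\sqrt f\rceil$ and the upper bound with $n=\lceil\sqrt f\rceil-1$. For $f=1$ the claimed upper bound is trivial.

**Corollary 2.** For $q=4k-2$ we have $m=2k$, so
$$U=\lceil(f+1)/k\rceil-2=\lfloor f/k\rfloor-1 .$$
For $q=4k-3$ with $k\ge2$, we have $m=2k-1$, and Theorem 1(c) gives
$$R(f,4k-3)\ge2\cdot\frac{f-2-m}{m}-2=\frac{2f-8k}{2k-1}.$$
The right side exceeds $f/k$ exactly when $f>8k^2$. ∎

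Outside the exact cases listed in Theorem 1, we have not determined the precise value of $R(f,q)$. The remaining additive gap is at most 1 for $q=3$, at most 2 for even $q$, and at most 4 for odd $q\ge5$.
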